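# On the Exact Sum Capacity of the Gaussian Interference Channel Near Unit Cross Gain: A Sharp Threshold for Time Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sum capacity of the two-user Gaussian interference channel (GIC) on an open set of weak-interference channels that extends to arbitrarily high signal-to-noise ratio (SNR). Let $a,b<1$ be the cross power gains, $S=P_1+P_2$ the total power, and $\epsilon=1-(a+b)/2$. We prove that there is an absolute constant $C_0$ such that the sum capacity is exactly $\frac12\log(1+S)$ whenever $\epsilon S\le 1-C_0\sqrt\epsilon$. Thus time division is optimal. The result covers asymmetric gains and powers and arbitrary complex phases, and every optimal code is asymptotically orthogonal. The threshold is asymptotically sharp: on the symmetric channel, rate splitting beats time division when $\epsilon$ is small and $\epsilon S\ge 1+5\sqrt\epsilon$. Beyond the threshold, we determine the symmetric sum capacity to within $O(\epsilon^{9/4})$, uniformly in the SNR. The converse rests on a dimension-free orthogonality lemma for the posterior covariances of two independent inputs.

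## I. Introduction

The capacity of the two-user GIC is one of the oldest open problems of network information theory. It is known under very strong and strong interference [1]–[3]. For weak interference, the standard inner bound is due to Han and Kobayashi (HK) [2]. Outer bounds were developed by Costa [4], Kramer [5], and Etkin, Tse, and Wang [6], who determined the capacity region to within one bit. The sum capacity was then found in the noisy interference regime [7]–[9], where the cross gains are small and interference can be treated as noise.

Later work settled the corner points [10], introduced auxiliary receivers [11], and examined Gaussian inputs in the HK region [12], [13]. Noisy-interference results have recently been extended to finite alphabets [14]. The preprint [15] argues that Gaussian codebooks are optimal for the weak GIC; we do not use it.

Much less is known for *moderate* interference, where the cross gains are below one but not small. Sason [16] and Mehanna, Marcos, and Jindal [17] evaluated HK schemes with time sharing. The numerical results of [17] show time division multiplexing (TDM) as the best of the schemes compared on a short interval of gains just below one. Nam [18] approximated the symmetric sum capacity in the moderate regime to within $0.104$ bit. He concluded that TDM loses little there, and asked about asymmetric and complex channels. To our knowledge, no published converse is exact at finite SNR for gains just below one.

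In this paper we prove such a converse. Our contributions are as follows.

1. The sum capacity equals the TDM rate $\frac12\log(1+S)$ whenever $\epsilon S\le 1-C_0\sqrt\epsilon$ (Theorem 1). For any fixed powers, it is therefore constant on a whole neighborhood of $a=b=1$ within the weak regime.

2. For the symmetric channel with power $P$ and cross gain $g$, TDM stops being optimal at
$$2P(1-|g|^2)=1+O\big(\sqrt{1-|g|^2}\big)$$
(Theorems 1 and 2).

3. For the same channel, uniformly over all $P$,
$$\mathcal C_{\rm sum}=\tfrac12\log(1+2P)+\epsilon^2\,\psi(2P\epsilon)+O(\epsilon^{9/4}),\qquad \epsilon=1-|g|^2,$$
with an explicit function $\psi$ (Theorem 3).

The difficulty is that the optimal inputs are not stationary. Moreover, a code might vary its pattern of active dimensions from one codeword to another, so that the pattern is invisible in its covariance matrix. Our main tool shows that two independent transmitters cannot coordinate in this way. If their code is nearly optimal, then a single deterministic subspace nearly separates their signals.

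The constant $C_0$ is effective but large, and we do not optimize it. The results therefore concern gains close to one and do not cover the whole moderate regime.

Section II describes the channel. Section III introduces the bounding approach. Section IV proves the exact capacity result, Section V shows that its threshold is sharp, and Section VI treats all SNRs. Section VII concludes.

*Notations:* Rates are in nats per real dimension. For an $N\times N$ matrix $M$, we write $\langle M\rangle=\frac1N\operatorname{tr}M$, $\|M\|^2=\langle M^{\mathsf T}M\rangle$ and $|M|=(M^{\mathsf T}M)^{1/2}$. Projections are orthogonal, and $\Pi^\perp=I-\Pi$. The letter $C$ denotes an absolute constant that may change from line to line. Constants in $O(\cdot)$ are also absolute, and "$\epsilon$ small" means below an absolute constant. A term $o(1)$ vanishes as the blocklength grows with the channel fixed.

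## II. Two-User Gaussian Interference Channel

The real or complex GIC in standard form is
$$Y_1=X_1+h_{12}X_2+Z_1,\qquad Y_2=h_{21}X_1+X_2+Z_2 .$$
The noises are Gaussian with unit variance, and circularly symmetric in the complex case. The messages are independent and uniform. Each codeword of user $i$ has power at most $P_i>0$. The sum capacity $\mathcal C_{\rm sum}$ is defined with vanishing average error probability.

We assume that $a=|h_{12}|^2$ and $b=|h_{21}|^2$ are less than one and, without loss of generality, that $b\le a$. Put
$$S=P_1+P_2,\qquad \epsilon=1-\frac{a+b}2,\qquad \kappa=\epsilon S,$$
and
$$A_s=1+sS,\qquad c(s)=\frac S{A_s},\qquad A=A_1,\qquad \bar c=c(1).$$
If user $i$ transmits alone with power $S$ for a fraction $P_i/S$ of the time, the sum rate is
$$R_{\rm TDM}=\tfrac12\log A .$$
The channel is *symmetric* if $a=b=|g|^2$ and $P_1=P_2=P$. The phases remain arbitrary.

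We regard a block of $n$ symbols as a vector in $\mathbb R^N$. Here $N=n$ in the real case. In the complex case $N=2n$, and we scale by $\sqrt2$. After rotating $X_2$ and $Y_2$, the channel becomes
$$Y_1=X_1+\sqrt a\,X_2+Z_1,\qquad Y_2=\sqrt b\,OX_1+X_2+Z_2, \tag{1}$$
with $O$ orthogonal and $Z_i\sim\mathcal N(0,I_N)$. The covariances $K_i=\operatorname{Cov}(X_i)$ satisfy $\langle K_i\rangle\le P_i$.

## III. Upper-Bounding Approach

Throughout this section, $X_1$ and $X_2$ are independent, finitely supported vectors in $\mathbb R^N$.

### A. Sum and Difference Genie Signals

Let $W_\pm=X_1\pm X_2$. For $u,v\ge0$, consider the observation
$$\mathcal F_{u,v}=\big(\sqrt u\,W_++Z,\ \sqrt v\,W_-+Z'\big)$$
with independent standard Gaussian noises. Up to a sufficient statistic, a linear Gaussian observation of $(X_1,X_2)$ is determined by its precision matrix, and the precisions of independent observations add. The precision matrix of $\mathcal F_{u,v}$ is
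$$\begin{pmatrix}u+v&u-v\\u-v&u+v\end{pmatrix}.$$
In particular, we may take $\mathcal F_{u,v}$ to be increasing in $u$ and $v$.

Let $\Sigma_\pm$ be the posterior covariance of $W_\pm$ given $\mathcal F_{u,v}$, and let $\Sigma_0$ be the posterior cross-covariance of $W_+$ and $W_-$. These matrices are random. Define
$$G(u,v)=\tfrac1N I(X_1,X_2;\mathcal F_{u,v}),\qquad m_\pm(u,v)=\mathbb E\langle\Sigma_\pm\rangle .$$
We use the I-MMSE relation [19] and the formula for its derivative [20]. They state that $G$ is smooth for $u,v>0$ and that
$$\begin{gathered}\partial_uG=\tfrac12m_+,\qquad \partial_vG=\tfrac12m_-,\\ \partial_um_+=-\mathbb E\|\Sigma_+\|^2,\quad \partial_vm_-=-\mathbb E\|\Sigma_-\|^2,\quad \partial_vm_+=\partial_um_-=-\mathbb E\|\Sigma_0\|^2 .\end{gathered}\tag{2}$$

On the diagonal $u=v=s/2$, the genie observes each input separately at SNR $s$. The posterior covariances $\Sigma_1,\Sigma_2$ of $X_1,X_2$ are then independent, with $\Sigma_\pm=\Sigma_1+\Sigma_2$ and $\Sigma_0=\Sigma_1-\Sigma_2$. Put
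$$G_i(s)=\tfrac1NI(X_i;\sqrt sX_i+Z),\qquad E_i(s)=\mathbb E\,\Sigma_i,\qquad e(s)=\langle E_1(s)+E_2(s)\rangle .$$
The same results give $G_i'=\frac12\langle E_i\rangle$ and $E_i'=-\mathbb E\,\Sigma_i^2$. Linear estimation gives $E_i(s)\preceq K_i(I+sK_i)^{-1}$.

For $0\le v\le s/2$, define
$$\delta(s,v)=G(s/2,s/2)-G(s-v,v),\qquad j(s,v)=\tfrac12(m_--m_+)(s-v,v).$$
Thus $\delta$ is the information lost by mixing the two inputs.

**Lemma 1.**

(a) The function $\delta(s,\cdot)$ is nonnegative, nonincreasing and convex. For $0\le v_0<v\le s/2$,
$$0\le j(s,v)\le\frac{\delta(s,v_0)}{v-v_0}.$$

(b) We have $\mathbb E\operatorname{Cov}(X_i|\mathcal F_{s-v,v})\succeq E_i(s)$ for $i=1,2$. The normalized traces of the two differences add up to
$$z(s,v):=m_+(s-v,v)+j(s,v)-e(s)\ge0 .$$

(c) The function $A_{u+v}^2\,[c(u+v)-m_+(u,v)]$ is nondecreasing in $u$. For every projection $\Pi$, the function $A_s^2\,\langle\Pi(c(s)I-E_i(s))\rangle$ is nondecreasing in $s$.

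*Proof:* Let $\Sigma$ be the joint posterior covariance of $(W_+,W_-)$, and let $D=\operatorname{diag}(I,-I)$. Then
$$\chi(\Sigma):=\|\Sigma_+\|^2+\|\Sigma_-\|^2-2\|\Sigma_0\|^2=\tfrac1N\operatorname{tr}(\Sigma\, D\Sigma D)\ge0 .$$
By (2), $\partial_v\delta=-j$ and $\partial_v^2\delta=\frac12\mathbb E\chi(\Sigma)$. Both $\delta$ and $j$ vanish at $v=s/2$, which gives (a).

For (b), reveal the other input. What remains is an observation of $X_i$ at SNR $s$. The trace formula is the parallelogram identity.

For (c), use $c'=-c^2$ and $(A_s^2)'=2cA_s^2$. The two derivatives are $A_{u+v}^2\,\mathbb E\|\Sigma_+-cI\|^2$ and $A_s^2\,\mathbb E\langle\Pi(\Sigma_i-cI)^2\rangle$. ∎

These are forms of known concavity and monotonicity properties in a matrix SNR [21]. I-MMSE methods were applied to interference in [22]. Tracking the random posterior covariance as the SNR grows is the viewpoint of Eldan's stochastic localization [23].

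### B. Orthogonality Lemma

Define the *overlap* of the inputs at SNR $s$ by
$$\mu(s)=\min_\Pi\,\langle\Pi^\perp E_1(s)+\Pi E_2(s)\rangle=\tfrac12\big\langle E_1+E_2-|E_1-E_2|\big\rangle,$$
where $\Pi$ ranges over all projections. It is nonincreasing in $s$.

Gaussian TDM has $\delta=0$, $m_+=e=c$ and $\mu=0$. Our main tool says that approximate versions of the first two properties force the third. The error is linear and does not depend on $N$ or $S$.

**Lemma 2 (Orthogonality Lemma).** Let $7/8\le b\le1$, $0\le v_0\le1/16$ and $\eta\ge0$. Suppose that
$$\delta(b,v_0)\le\eta,\qquad e(b)\ge c(b)-\eta,\qquad m_+(s-v_0,v_0)\le c(s)+\eta\ \text{ for }\tfrac14\le s\le b .$$
Then $c(b)\,\mu(b)\le C\eta$.

*Proof:* See Appendix A. ∎

*Remark 1:* Conditional independence would not suffice. Suppose that the users perform Gaussian TDM on a shared random half of the coordinates, known to the observer. Then the hypotheses hold with $\eta=0$, but $E_1=E_2=\frac c2I$.

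### C. Estimation of Nearly Orthogonal Inputs

The next lemma makes the overlap enter with a small coefficient. This is why the constant in Lemma 2 does not affect the leading term of the threshold.

**Lemma 3.** Let $\frac12\le b\le1$ and $0<t<b$. Let $\Pi$ attain $\mu=\mu(b)$, and put $\bar K=\Pi K_1\Pi+\Pi^\perp K_2\Pi^\perp$. Then
$$e(b)\le c(b)-\frac{S-\langle\bar K\rangle}{A_b^2}+\frac{2A_t}{A_b}\,\mu+j(b,t/2). \tag{3}$$
Moreover, if $L\succeq\bar K$ and $L\succeq t^{-1}I$, then
$$e(b)\le\langle L(I+bL)^{-1}\rangle+Ct\sqrt\mu+Ct^2+j(b,t/2). \tag{4}$$

*Proof:* See Appendix B. ∎

## IV. Exact Sum Capacity

### A. Codes That Are at Least as Good as TDM

Assume $\epsilon\le1/16$, so that $b\ge7/8$. Fix a sequence of codes with vanishing error probability whose rates converge to $(R_1,R_2)$, with
$$R=R_1+R_2\ge R_{\rm TDM}.$$
Let $X_1,X_2$ be the transmitted codewords.

Let $\Pi$ attain $\mu=\mu(b)$, let $k$ be its rank, and put $\theta=k/N$. Order the eigenvalues of $K_1$ as $\xi_1\ge\dots\ge\xi_N$ and those of $K_2$ as $\zeta_1\le\dots\le\zeta_N$. Set
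$$p_1=\tfrac1N\sum_{i\le k}\xi_i,\quad q_1=\tfrac1N\sum_{i>k}\xi_i,\quad p_2=\tfrac1N\sum_{i>k}\zeta_i,\quad q_2=\tfrac1N\sum_{i\le k}\zeta_i .$$
Write
$$q=S-p_1-p_2=q_0+q_1+q_2,\qquad \hat q=q/A^2,$$
where $q_0\ge0$ is the unused power. Note that $\kappa\hat q\le\epsilon$. Our aim is to show that $q\to0$ below the threshold.

Define
$$d_1(s)=\theta c(s)+\frac{p_1-\theta S}{A_s^2}-\langle\Pi E_1(s)\rangle,\qquad r_1(s)=\langle\Pi^\perp E_1(s)\rangle .$$
Define $d_2,r_2$ in the same way, with $(1-\theta,p_2,\Pi^\perp,E_2)$ in place of $(\theta,p_1,\Pi,E_1)$.

Ky Fan's maximum principle gives $d_i(0)\ge0$. Hence $A_s^2d_i(s)$ is nonnegative and nondecreasing by Lemma 1(c). Each $r_i$ is nonnegative and nonincreasing, and $r_1(b)+r_2(b)=\mu$. Also,
$$c(s)-e(s)=\frac q{A_s^2}+d_1(s)+d_2(s)-r_1(s)-r_2(s). \tag{5}$$

Let $\bar d_1,\bar r_1$ be the averages over $[b,1]$, and let $\bar d_2,\bar r_2$ be the averages over $[a,1]$. Put $\bar d=\bar d_1+\bar d_2$ and $\bar r=\bar r_1+\bar r_2\le\mu$. Finally, let
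$$v_0=\tfrac12(1-\sqrt a)\le\epsilon/2 .$$

**Lemma 4.** We have
$$\bar d+\hat q\le(1+C\bar c\epsilon)(\bar r+\kappa\hat q)+o(1), \tag{6}$$
$$c(b)-e(b)\le\eta_0:=(1+C\bar c\epsilon)\kappa\hat q+C\bar c\epsilon\mu+o(1), \tag{7}$$
$$m_+(s-v_0,v_0)\le c(s)+\eta_1\qquad\text{for }\tfrac14\le s\le1, \tag{8}$$
$$\delta(b,v_0)\le\epsilon(\eta_0+\eta_1)+o(1), \tag{9}$$
where $\eta_1=C\kappa\hat q$ if $\kappa\le1$, and $\eta_1=C\epsilon$ otherwise.

*Proof of (6):* By Fano's inequality,
$$R_1\le G_1(1)+o(1),\qquad R_2\le\tfrac1N[h(Y_2)-h(Z_2)]-G_1(b)+o(1).$$
We bound $h(Y_2)$ by the Gaussian entropy. We then apply Fiedler's inequality [24], as was done for Gaussian inputs in [12]. It states that the determinant of a sum of two positive semidefinite matrices is at most the product of the sums of their oppositely ordered eigenvalues. The same argument applies to receiver 1, so
$$\begin{aligned}2R&\le\tfrac1N\sum_i\log(1+b\xi_i+\zeta_i)+\int_b^1\langle E_1(s)\rangle\,ds+o(1),\\ 2R&\le\tfrac1N\sum_i\log(1+\xi_i+a\zeta_i)+\int_a^1\langle E_2(s)\rangle\,ds+o(1).\end{aligned}\tag{10}$$

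In the first line, bound the logarithm by its tangent at $A_b$ for $i\le k$, and at $A$ for $i>k$. The normalized sum is then at most
$$\theta\log A_b+(1-\theta)\log A+\frac{b(p_1-\theta S)+q_2}{A_b}+\frac{bq_1+p_2-(1-\theta)S}{A}.$$
The integral equals
$$\theta\log\frac A{A_b}+\frac{(1-b)(p_1-\theta S)}{AA_b}+(1-b)(\bar r_1-\bar d_1).$$
Add these expressions, using $\frac b{A_b}+\frac{1-b}{AA_b}=\frac1A$, and treat the second line of (10) in the same way. This gives
$$\begin{aligned}\frac{2R-\log A}{1-b}&\le\frac1A\Big(\frac S{A_b}q_2-q_1-q_0\Big)+\bar r_1-\bar d_1+o(1),\\ \frac{2R-\log A}{1-a}&\le\frac1A\Big(\frac S{A_a}q_1-q_2-q_0\Big)+\bar r_2-\bar d_2+o(1).\end{aligned}\tag{11}$$

Both left-hand sides are nonnegative. Adding the two lines with weights $w_1=\sqrt{A_b/A}$ and $w_2=\sqrt{A_a/A}$ yields
$$\sum_{i=1}^2w_i(\bar d_i-\bar r_i)+\Big(1-\frac S{\sqrt{A_aA_b}}\Big)\frac{w_1q_1+w_2q_2}A+\frac{(w_1+w_2)q_0}A\le o(1).$$
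Here $1-2\bar c\epsilon\le w_1^2w_2^2\le w_i\le1$, and therefore
$$1-\frac S{\sqrt{A_aA_b}}=\frac1A-\bar c\Big(\frac1{w_1w_2}-1\Big)\ge\frac1A-\bar c\epsilon(1+C\bar c\epsilon).$$
Since $\bar c\epsilon q/A=\kappa\hat q$, we obtain (6).

*Proof of (7):* Consider the value of (5) at $s=b$ and its average over $[b,1]$. By the monotonicity of $A_s^2d_i$ and $r_i$, both are at most
$$(A/A_b)^2(\hat q+\bar d)-\bar r .$$
Since $(A/A_b)^2\le1+C\bar c\epsilon$, (6) shows that both are at most $\eta_0$.

*Proof of (8):* Let $s_0=2v_0$, so that $s_0S\le\kappa$. By Lemma 1(c),
$$A_s^2\,[m_+(s-v_0,v_0)-c(s)]\le A_{s_0}^2\,[e(s_0)-c(s_0)]. \tag{12}$$
We use $E_i(s_0)\preceq K_i(I+s_0K_i)^{-1}$. For the eigenvalues counted in $p_1,p_2$, bound $x/(1+s_0x)$ by its tangent at $S$. For the other eigenvalues, bound it by $x$. This gives
$$e(s_0)\le c(s_0)-q/A_{s_0}^2+q .$$
If $\kappa\le1$, the right-hand side of (12) is thus at most $3\kappa q$. If $\kappa>1$, we use $e(s_0)\le2c(s_0)$ instead, which bounds it by $S(1+\kappa)\le2\epsilon S^2$. As $A_s\ge A/4$, (8) follows.

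*Proof of (9):* The observation $\mathcal F_{1-v_0,v_0}$ has the same precision matrix as $(Y_1,\sqrt{1-a}\,X_2+Z')$. This is receiver 1 aided by a noisy copy of its interference, the type of genie used in [18]. By the chain rule,
$$G(1-v_0,v_0)\ge\tfrac1NI(X_1;Y_1)+G_2(1).$$
On the other hand, $G(\frac12,\frac12)\le\frac1NH(X_1)+G_2(1)$. Fano's inequality therefore gives $\delta(1,v_0)=o(1)$. By (2),
$$\delta(b,v_0)=\delta(1,v_0)+\frac12\int_b^1\big[m_+(s-v_0,v_0)-e(s)\big]\,ds .$$
Now use (8), the bound on the average of (5), and $1-b\le2\epsilon$. ∎

### B. Optimality of Time Division

**Theorem 1.** There is an absolute constant $C_0$ such that every real or complex GIC with $a,b<1$ and
$$\epsilon\,(P_1+P_2)\le1-C_0\sqrt\epsilon \tag{13}$$
has sum capacity
$$\mathcal C_{\rm sum}=\tfrac12\log(1+P_1+P_2).$$
It is attained only at the rate pair $R_i=(P_i/S)\,\mathcal C_{\rm sum}$. For every code sequence attaining it, there are projections $\Pi$ such that $\langle\Pi^\perp K_1+\Pi K_2\rangle\to0$ in the coordinates of (1).

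*Proof:* TDM achieves the stated rate, so consider any code sequence as in Section IV-A. Condition (13) implies $\kappa\le1$ and $\epsilon\le C_0^{-2}$. We may therefore assume that $\epsilon$ is small.

By (7)–(9), Lemma 2 applies and gives
$$\bar c\,\mu\le c(b)\,\mu\le C\kappa\hat q+C\bar c\epsilon\mu+o(1).$$
We absorb the term in $\mu$ on the right. Since $\kappa/\bar c=\epsilon A$,
$$\mu\le C\epsilon A\hat q+o(1). \tag{14}$$
Note that $\epsilon A=\epsilon+\kappa\le2$. Substituting (14) into (7) and (9) gives
$$c(b)-e(b)\le(\kappa+C\epsilon)\hat q+o(1),\qquad \delta(b,v_0)\le C\epsilon\hat q+o(1). \tag{15}$$

Next apply (3) with $t=2\sqrt\epsilon$. Its three terms are bounded as follows.

- Ky Fan's principle gives $S-\langle\bar K\rangle\ge q$.
- By (14), $(A_t/A_b)\,\mu\le C(\sqrt\epsilon+1/A)\,\epsilon A\hat q+o(1)\le C\sqrt\epsilon\,\hat q+o(1)$.
- By Lemma 1(a) and (15), $j(b,t/2)\le C\sqrt\epsilon\,\hat q+o(1)$.

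Therefore
$$c(b)-e(b)\ge(1-C\sqrt\epsilon)\,\hat q-o(1).$$
Comparing this with (15), we get
$$(1-\kappa-C\sqrt\epsilon)\,\hat q\le o(1).$$
If $C_0$ exceeds this last constant $C$, then $q\to0$. It follows from (14) that $\mu\to0$, and from (6) that $\bar d\to0$. Now (11) gives $2R\le\log A$, which is the converse.

For orthogonality, observe that
$$\langle\Pi^\perp K_1+\Pi K_2\rangle=q_1+q_2+d_1(0)+d_2(0)\le q+A^2\bar d\to0 .$$
Finally, the Gaussian bound on $G_i(1)$ and Jensen's inequality give
$$2R_1\le\theta\log\Big(1+\frac{P_1}\theta\Big)+o(1),\qquad 2R_2\le(1-\theta)\log\Big(1+\frac{P_2}{1-\theta}\Big)+o(1).$$
The two main terms add up to at most $\log A$, with equality only at $\theta=P_1/S$. This determines the rate pair. ∎

## V. Sharpness of the Threshold for the Symmetric Case

Let $a=b=1-\epsilon$ and $S=2P$. We evaluate the two-slot HK scheme of [17], which follows [16].

In the first slot, user 1 uses power $(1-x)S$, of which $p$ is private and the rest is common. User 2 sends only a common signal, with power $xS$. In the second slot, of equal length, the users exchange roles. With Gaussian signals, the HK bound [2], [25] achieves the sum rate $\min(R_{\rm I},R_{\rm II},R_{\rm III})$ (see [17, Sec. III-C]), where
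$$\begin{aligned}R_{\rm I}&=\tfrac14\log\big[(A-\epsilon xS)(A-\epsilon(1-x)S)\big]+\tfrac14\log\frac{1+p}{1+ap},\\ R_{\rm II}&=\tfrac12\log(1+p+axS)+\tfrac12\log\frac{1+a(1-x)S}{1+ap},\\ R_{\rm III}&=\tfrac12\log\big(1+(1-x)S\big)+\tfrac12\log\Big(1+\frac{xS}{1+ap}\Big).\end{aligned}$$

**Theorem 2.** Consider the symmetric GIC with $\epsilon$ small and $\kappa\ge\frac12$. For $\sqrt\epsilon\le x\le\frac12$,
$$\mathcal C_{\rm sum}\ge R_{\rm TDM}+\frac{\epsilon^2}4\Big[x(1-x)-\frac{x+2\epsilon}{\kappa(1-x)}-C\epsilon x\Big]. \tag{16}$$
In particular, TDM is strictly suboptimal if $\kappa\ge1+5\sqrt\epsilon$.

*Proof:* Take $p=(1-x-2\epsilon)S$, and note that $1/S\le2\epsilon$. A direct calculation gives
$$4(R_{\rm I}-R_{\rm TDM})=\log\Big(1+\frac{\epsilon^2S^2x(1-x)}{AA_a}\Big)+\log\Big(1-\frac{\epsilon(S-p)}{(1+ap)A}\Big).$$
The right-hand side equals
$$\epsilon^2\Big[x(1-x)-\frac{x+2\epsilon}{\kappa(1-x)}+O(\epsilon x)\Big].$$
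Since $1+p+axS=A-\epsilon(2+x)S$, we also have
$$2(R_{\rm II}-R_{\rm TDM})=\epsilon\Big(\frac2{1-x}-2-x\Big)+O(\epsilon^2)\ge\epsilon x-C\epsilon^2 .$$
Since $p\le(1-x)S$,
$$2(R_{\rm III}-R_{\rm TDM})\ge\log\Big(1+\frac{\epsilon x(1-x)S^2}{(1+a(1-x)S)A}\Big)\ge\epsilon x-C\epsilon^2 .$$
As $x\ge\sqrt\epsilon$, the minimum of the three rates is $R_{\rm I}$ for small $\epsilon$. This proves (16).

If $x=\sqrt\epsilon$ and $\kappa\ge1+5x$, the bracket in (16) is at least $x^2-Cx^3>0$. ∎

## VI. Capacity Characterization at All SNRs

Define
$$\psi(\kappa)=\frac14\max_{0\le x<1}\Big[x(1-x)-\frac x{\kappa(1-x)}\Big].$$
The maximum is attained in $[0,\frac12]$. The function $\psi$ vanishes exactly for $\kappa\le1$ and increases to $1/16$ as $\kappa\to\infty$.

**Theorem 3.** For the symmetric GIC with $\epsilon=1-|g|^2$ small and every $P>0$,
$$\Big|\,\mathcal C_{\rm sum}-\tfrac12\log(1+2P)-\epsilon^2\psi(2P\epsilon)\Big|\le C\epsilon^{9/4}.$$

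*Proof:* Theorem 1 covers $\kappa\le\frac12$, so assume $\kappa\ge\frac12$.

For the lower bound, use (16) with a maximizer $x$ if $x\ge\sqrt\epsilon$. Otherwise $\psi(\kappa)\le\sqrt\epsilon$, and TDM suffices.

For the upper bound, take a code sequence as in Section IV-A. We omit the $o(1)$ terms.

*Step 1: the overlap is small.* Since $\kappa\hat q\le\epsilon$ and $\mu\le e(a)\le2/a$, we have $\eta_0,\eta_1\le C\epsilon$. Also $c(a)\ge\frac12$. Lemmas 2 and 4 now give
$$\mu\le C\epsilon,\qquad \hat q+\bar d\le C\epsilon,\qquad \delta(a,v_0)\le C\epsilon^2 .$$
By (5) and the monotonicity of $A_s^2d_i$ and $r_i$,
$$c(s)-e(s)\ge c(a)-e(a)-C\epsilon^2\qquad\text{for }a\le s\le1. \tag{17}$$

*Step 2: a bound in terms of eigenvalues.* Define $\ell_0$ by $1/\ell_0=1/S+\epsilon\le3\epsilon$. Obtain $L$ from $\bar K$ by raising all eigenvalues below $\ell_0$ to $\ell_0$.

Apply (4) with $t=\epsilon^{3/4}$. By Step 1 and Lemma 1(a), its error terms are $O(\epsilon^{5/4})$. For $\ell\ge\ell_0$ we have $\ell/(1+a\ell)=1/a-1/\ell+O(\epsilon^2)$. Hence
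$$c(a)-e(a)\ge\langle L^{-1}\rangle-\frac1S-C\epsilon^{5/4}. \tag{18}$$

Let $\ell_i=\xi_i$ for $1\le i\le k$ and $\ell_i=\zeta_i$ for $i>k$. Cauchy interlacing, applied to the two blocks of $\bar K$, gives
$$\langle L^{-1}\rangle\ge\frac1N\sum_{i=1}^N\frac1{\max(\ell_i,\ell_0)} .$$
Write $T_i=\xi_i+\zeta_i$ and $\ell_i=(1-x_i)T_i$, with $x_i=0$ if $T_i=0$. Then
$$(1+\xi_i+a\zeta_i)(1+a\xi_i+\zeta_i)=(1+T_i)(1+aT_i)+\epsilon^2x_i(1-x_i)T_i^2 .$$
Let $f(T)=\log[(1+T)(1+aT)]$. Add the two lines of (10) and use (17) and (18) to get
$$4(R-R_{\rm TDM})\le\frac1N\sum_{i=1}^N\Big[f(T_i)-f(S)+\epsilon^2x_i(1-x_i)-\frac\epsilon{\max(\ell_i,\ell_0)}+\frac\epsilon S\Big]+C\epsilon^{9/4}. \tag{19}$$

*Step 3: scalar optimization.* Put $y_i=\min(|T_i/S-1|,1)$. The function $f$ is concave, with $f''\le-1/(9S^2)$ on $[0,2S]$. Thus
$$f(T_i)-f(S)\le f'(S)(T_i-S)-y_i^2/18 .$$
The linear terms have nonpositive average by the power constraint.

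Replacing $\ell_i$ by $(1-x_i)S$ changes the $i$th summand of (19) by at most $C\epsilon^2y_i$. Moreover, $C\epsilon^2y_i-y_i^2/18\le C\epsilon^4$. What remains of the summand is
$$\epsilon^2\Big[x_i(1-x_i)-\min\Big(\frac{x_i}{\kappa(1-x_i)},\,1\Big)\Big]\le4\epsilon^2\psi(\kappa),$$
where the minimum is read as $1$ if $x_i=1$. This proves the upper bound. ∎

*Remark 2:* As $P\to\infty$, the rate $R^*_{\rm sym}=\frac12\log(|g|P+|g|^{-1}(P+1))$ of [18] exceeds $R_{\rm TDM}$ by $\epsilon^2/16+O(\epsilon^3)$. This agrees with $\psi(\infty)=1/16$. Near $|g|=1$, the high-SNR gap between the bounds in [5], [18] is about $\epsilon/4$, far more than the gain of rate splitting. Theorem 3 identifies the order-$\epsilon^2$ term of that gain at every SNR.

## VII. Conclusion

We have shown that time division achieves the sum capacity of the weak GIC on an open set of channels that includes all power levels, asymmetric gains and complex phases. For the symmetric channel, rate splitting takes over at $2P(1-|g|^2)\approx1$, and a two-slot Gaussian HK scheme is optimal to second order in $1-|g|^2$ at every SNR. The converse works by recovering the time-sharing pattern from an arbitrary good code.

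We have not obtained the exact finite-SNR capacity above the threshold, where optimal codes are expected to carry common messages. That would call for a version of Lemma 2 whose error also vanishes for such codes. Good numerical constants in Lemma 2 would extend Theorem 1 to gains further from one.

## Appendix A: Proof of Lemma 2

*Step 1: a matrix inequality.* For a positive semidefinite matrix
$$\Sigma=\begin{pmatrix}\Sigma_+&\Sigma_0\\\Sigma_0^{\mathsf T}&\Sigma_-\end{pmatrix},$$
let $\phi(\Sigma)=\langle\Sigma_++\Sigma_-\rangle-2\langle|\Sigma_0|\rangle$, and let $\chi(\Sigma)$ be as in the proof of Lemma 1. We claim that for every $c>0$,
$$c\,\phi(\Sigma)\le4\chi(\Sigma)+2\|\Sigma_+-cI\|^2. \tag{20}$$

Take a singular value decomposition $\Sigma_0=\sum_i\sigma_i\mathbf u_i\mathbf v_i^{\mathsf T}$. Put $\alpha_i=\mathbf u_i^{\mathsf T}\Sigma_+\mathbf u_i$ and $\beta_i=\mathbf v_i^{\mathsf T}\Sigma_-\mathbf v_i$, so that $\sigma_i^2\le\alpha_i\beta_i$. We have
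$$\alpha_i^2+\beta_i^2-2\sigma_i^2\ge\tfrac12(\alpha_i+\beta_i)(\alpha_i+\beta_i-2\sigma_i)\ge0 .$$
It follows that
$$c(\alpha_i+\beta_i-2\sigma_i)\le4(\alpha_i^2+\beta_i^2-2\sigma_i^2)+2(\alpha_i-c)^2 .$$
Indeed, the first term on the right suffices if $\alpha_i+\beta_i\ge c/2$, and the second suffices otherwise. Now average over $i$. In any orthonormal basis, the squared diagonal entries of a matrix sum to at most its squared Frobenius norm. This gives (20).

*Step 2: $G$ is close to its TDM form.* Let $\frac14\le s\le b$ and $v=s/2$. Then $v-v_0\ge1/16$, so Lemma 1(a) and (b) give
$$m_+(b-v,v)\ge e(b)-16\eta\ge c(b)-17\eta .$$
Since $m_+(v,v)=e(s)$ and $A_b\le4A_s$, Lemma 1(c) yields
$$c(s)-e(s)\le C\eta. \tag{21}$$

Let $\Gamma(u,v)$ be $G(u,v)-\frac12\log A_{u+v}$, minus its value at $(b/2,b/2)$. Put $\gamma(s)=\Gamma(s/2,s/2)$. By (21) and the hypotheses,
$$\gamma(s)=\tfrac12\int_s^b(c-e)\le C\eta,$$
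$$\Gamma(s-v_0,v_0)=-\delta(b,v_0)-\tfrac12\int_s^b[m_+(s'-v_0,v_0)-c(s')]\,ds'\ge-2\eta .$$
By Lemma 1(a), $\Gamma(s-v,v)$ lies between these two values for $v_0\le v\le s/2$. Thus
$$|\Gamma(u,v)|\le C\eta\qquad\text{for }v_0\le v\le u,\quad\tfrac14\le u+v\le b. \tag{22}$$

*Step 3: a monotone quantity.* Let $\Phi(u,v)=\mathbb E\,\phi(\Sigma)$, where $\Sigma$ is the posterior covariance of $(W_+,W_-)$ given $\mathcal F_{u,v}$. We have
$$\phi(\Sigma)=\min_{U\text{ orthogonal}}\big\langle\operatorname{Cov}(W_--UW_+\,|\,\mathcal F_{u,v})\big\rangle .$$
A measurable minimizer remains available when more is observed, and further conditioning reduces the expected variance. Hence $\Phi$ is nonincreasing in $u$ and in $v$.

Write $c=c(u+v)$. Since $m_+=c+2\partial_u\Gamma$, the identities (2) give
$$\mathbb E\chi(\Sigma)=-2(\partial_u-\partial_v)^2\Gamma,\qquad \mathbb E\|\Sigma_+-cI\|^2=-2\partial_u^2\Gamma-4c\,\partial_u\Gamma .$$
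By (20),
$$c\,\Phi\le-8(\partial_u-\partial_v)^2\Gamma-4\partial_u^2\Gamma-8c\,\partial_u\Gamma .$$

Integrate this against a fixed smooth probability density compactly supported in the box $(\frac14,\frac13)\times(\frac18,\frac14)$, and integrate by parts. On the box we have $c(b)\le c\le4$ and $|c'|\le16$, and (22) holds. So the integral is at most $C\eta$, and some point of the box has $c(b)\Phi\le C\eta$. By the monotonicity of $\Phi$ and the bound $c(s)\le\frac32c(b)$,
$$c(s)\,\Phi(s/2,s/2)\le C\eta\qquad\text{for }\tfrac23\le s\le b. \tag{23}$$

*Step 4: independence.* Work at $u=v=s/2$, and put
$$\omega=\langle E_1E_2\rangle,\qquad \Delta=-e'-2ce+c^2=-2\gamma''-4c\gamma' .$$
Since $\Sigma_1$ and $\Sigma_2$ are independent, $\mathbb E\langle\Sigma_1\Sigma_2\rangle=\omega$. Consequently,
$$\mathbb E\|\Sigma_1-\Sigma_2\|^2=-e'-2\omega,\qquad \mathbb E\|\Sigma_1+\Sigma_2-cI\|^2=\Delta+2\omega .$$
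The first identity and the inequality $2c\langle|M|\rangle\le\|M\|^2+c^2$ give
$$c\,\Phi=2ce-2c\,\mathbb E\langle|\Sigma_1-\Sigma_2|\rangle\ge2\omega-\Delta. \tag{24}$$

Next apply (20) to the deterministic matrix $\mathbb E\Sigma$. For this matrix, $\phi=4\mu(s)$ and $\chi=8\omega$. Jensen's inequality gives $\|E_1+E_2-cI\|^2\le\Delta+2\omega$. Together with (24), we obtain
$$4c(s)\mu(s)\le36\omega+2\Delta\le18\,c\,\Phi+20\Delta .$$

Integrate against a fixed smooth probability density compactly supported in $(\frac23,\frac78)$. The term in $\Phi$ contributes at most $C\eta$ by (23). The term in $\Delta$ contributes at most $C\eta$ by integration by parts and (22). Since $c(s)\mu(s)\ge c(b)\mu(b)$ on this interval, the lemma follows. ∎

## Appendix B: Proof of Lemma 3

Split $W_+=W_{\rm in}+W_{\rm out}$, where
$$W_{\rm in}=\Pi X_1+\Pi^\perp X_2,\qquad W_{\rm out}=\Pi^\perp X_1+\Pi X_2 .$$
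Then $\operatorname{Cov}(W_{\rm in})=\bar K$.

Let $\mathcal F=\mathcal F_{b-t/2,\,t/2}$. It is equivalent to the diagonal observation $\mathcal F_0=\mathcal F_{t/2,\,t/2}$ together with
$$\tilde Y=W_++(b-t)^{-1/2}\tilde Z,$$
where $\tilde Z$ is an independent standard Gaussian vector. Write $[V,V']=\mathbb E\langle\operatorname{Cov}(V,V'|\mathcal F)\rangle$, and abbreviate $m_+=[W_+,W_+]$, $j=j(b,t/2)$ and $z=z(b,t/2)$. By Lemma 1(a) and (b),
$$[W_{\rm out},W_{\rm out}]\le\mu+z,\qquad [W_{\rm in},W_{\rm out}]=[X_1,X_2]=-j/2\le0. \tag{25}$$

For a symmetric matrix $\Lambda$, estimate
$$W_+-\Lambda W_{\rm out}=(I-\Lambda)W_++\Lambda W_{\rm in}$$
by $(I-\Lambda)\tilde Y+\Lambda\,\mathbb E[W_{\rm in}|\mathcal F_0]$. The minimum mean-square error is at least $m_+-2[W_+,\Lambda W_{\rm out}]$. With $M=\mathbb E\operatorname{Cov}(W_{\rm in}|\mathcal F_0)$, this gives
$$e(b)+z-j=m_+\le\frac{\|I-\Lambda\|^2}{b-t}+\langle\Lambda M\Lambda\rangle+2[W_+,\Lambda W_{\rm out}]. \tag{26}$$

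*Proof of (3):* Lemma 1(c) gives, for every $s\ge0$,
$$\langle\Pi E_1(s)+\Pi^\perp E_2(s)\rangle\le c(s)-\frac{S-\langle\bar K\rangle}{A_s^2}. \tag{27}$$
Let $\lambda=A_t/A_b$. If $2\lambda>1$, then (27) at $s=b$ already implies (3).

Otherwise take $\Lambda=\lambda I$ in (26). Bound $\langle M\rangle$ by (27) at $s=t$, and use
$$\frac{(1-\lambda)^2}{b-t}+\lambda^2c(t)=c(b).$$
With (25), we obtain
$$e(b)+z-j\le c(b)-\frac{S-\langle\bar K\rangle}{A_b^2}+2\lambda(\mu+z).$$
Since $2\lambda z\le z$, this proves (3).

*Proof of (4):* The observation $\mathcal F_0$ contains an observation of $W_{\rm in}$ at SNR $t$. Therefore
$$M\preceq\bar K(I+t\bar K)^{-1}\preceq L(I+tL)^{-1}.$$
Take $\Lambda=(I+tL)(I+bL)^{-1}$, whose operator norm is at most $2t/b$. The first two terms on the right of (26) add up to at most $\langle L(I+bL)^{-1}\rangle$.

Since $m_+\le2/b$, the Cauchy–Schwarz inequality and (25) bound the last term by
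$$Ct\sqrt{\mu+z}\le Ct\sqrt\mu+Ct^2+z .$$
Canceling $z$ proves (4). ∎
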